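\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\oX}{\overline{X}}

\title[Poincar\'e series and strong hyperbolicity]{Poincar\'e series and the strong hyperbolicity of locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

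\begin{document}

\begin{abstract}
We give a short proof of Brunebarbe's theorem that every arithmetic quotient of a bounded symmetric domain has a finite cover containing only subvarieties of general type. Bounded Poincar\'e series take the place of toroidal compactifications, of Mumford's good metrics and of asymptotic Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

An entire curve in a complex projective variety $V$ is a non-constant holomorphic map $\bC\to V$. Let $\mathrm{Exc}(V)$ be the smallest Zariski-closed subset containing all entire curves. This set is expected to be governed by pluricanonical forms. Say that a variety, complete or not, is of general type when its smooth projective models have a big canonical bundle.

\begin{conj}[Green-Griffiths, Lang, cf. \cite{Lang}]
A projective variety $V$ satisfies $\mathrm{Exc}(V)\neq V$ exactly when it is of general type.
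\end{conj}

Quotients of bounded symmetric domains by arithmetic lattices, which are quasi-projective by \cite{BB}, provide a test. After the lattice is replaced by a suitable subgroup of finite index, the quotient is of general type (Tai \cite{AMRT}, Mumford \cite{Mumford}) and the entire curves of its compactifications lie in the boundary (Nadel \cite{Nadel}). The conjecture then predicts the following theorem, of which we give a new proof.

\begin{theorem}[Main result, Brunebarbe \cite{Bru16}]\label{main}
Every arithmetic lattice $\Gamma$ in the automorphism group of a bounded symmetric domain $\cD$ has a subgroup $\Gamma'$ of finite index for which every subvariety of $\Gamma'\backslash\cD$ is of general type.
\end{theorem}

\begin{rems}
\begin{enumerate}
\item We obtain a congruence subgroup. Arithmeticity serves only to make the quotient quasi-projective and to supply enough subgroups of finite index, see theorem \ref{precise}.
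\item Brunebarbe also shows that the subvarieties can be made to have big cotangent bundles. We recover this in section \ref{cotangent}, which is not needed for theorem \ref{main}.
\item The level we obtain is not explicit, so we do not recover the numerical bounds of \cite{Bru16,Cadorel} for Siegel modular varieties.
\end{enumerate}
\end{rems}

The original proof uses variations of Hodge structures of Calabi-Yau type and a theorem of Campana-P\u{a}un. The simplest earlier proof that we know, and the closest to ours, is Cadorel's \cite{Cadorel}. Adapting an idea of Rousseau \cite{Rousseau}, he multiplies the Bergman volume form of a subvariety by a small power of the norm of a cusp form, and applies Boucksom's bigness criterion. Both proofs work with the canonical extension $L$ of an automorphic line bundle to a toroidal compactification \cite{AMRT}. Cadorel needs three facts about it: $L$ is ample modulo the boundary, the invariant norms of its sections grow at most logarithmically, and deep covers are highly ramified along the boundary. These come from the description of the cusps in \cite{BB,AMRT,Mumford}. The generalizations by Deng \cite{Deng} and Brunebarbe \cite{Bru20} avoid toroidal compactifications, but rely instead on the asymptotics of Hodge metrics.\\

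Our observation is that $L$ can be dispensed with. An elementary estimate on Poincar\'e series shows that the automorphic forms of \emph{bounded} norm separate points. Finitely many of them define an injective map to a projective space, and we use the pull-back $A$ of $\cO(1)$ to any smooth compactification on which this map is regular. Then $A$ is ample modulo the boundary because the map is injective, and no growth estimate remains to be proved because $A$ is generated by bounded forms (section \ref{forms}).

The two other ideas are borrowed. Residual finiteness produces ramification, as in \cite{Deng,Bru20} (section \ref{ramification}), and the volume form is twisted as in \cite{Rousseau,Cadorel} (section \ref{proof}). Nothing about the cusps is used. Besides quasi-projectivity, resolution of singularities and standard complex geometry, we only need the convexity of $\cD$, the sign of its curvature, and the analytic description of pseudoeffective line bundles.

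\subsection{Notations}
Varieties are complex and irreducible. A log pair $(Y,E)$ consists of a smooth projective variety and a reduced, possibly empty, simple normal crossing divisor; we call it a log-compactification of $Y-E$. A chart of $(Y,E)$ is a coordinate polydisc $\Delta^p\subset Y$ in which $E=\{t_1\cdots t_r=0\}$, with $0\leq r\leq p$. Line bundles are written additively. The weight of a hermitian line bundle in a local holomorphic frame $e$ is $u=-\log|e|^2$, and its curvature is $\ddbar u$.

\section{Positivity for line bundles}

A $\bQ$-line bundle on a smooth projective variety is pseudoeffective if its numerical class is a limit of classes of effective $\bQ$-divisors. The sum of a big and a pseudoeffective $\bQ$-line bundle is big. So is the pull-back of an ample bundle by a morphism which is generically finite onto its image \cite[section 2.2]{Laz}.

\begin{lem}\label{psef}
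Let $M$ and $A$ be line bundles on a smooth projective variety $Y$, let $\theta$ be the curvature of a smooth metric on $A$, and let $\epsilon\in\bQ_{>0}$. Suppose that over a dense Zariski-open set $M$ has a possibly singular metric, with plurisubharmonic weights and curvature $\geq\epsilon\theta$. Suppose also that its weights, in local frames of $M$ on $Y$, are bounded above near every point of $Y$. Then $M-\epsilon A$ is pseudoeffective.
\end{lem}

\begin{proof}
The weights of the induced metric on $M-\epsilon A$ are plurisubharmonic off an analytic set and locally bounded above, so they extend to plurisubharmonic functions. A line bundle on a projective manifold carrying a singular metric with plurisubharmonic weights is pseudoeffective \cite[proposition 4.2]{Demailly}. Apply this to a multiple of $M-\epsilon A$.
\end{proof}

\section{Bounded symmetric domains and their quotients}

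\subsection{The Bergman metric}\label{bergman}
We refer to \cite[chapters 3--5]{Mok} for this subsection. Let $\cD\subset\bC^n$, $n\geq1$, be a bounded symmetric domain in its Harish-Chandra realization. It is convex, it contains $0$, and $\Aut(\cD)$ acts on it transitively. Let $B(z,w)$ be its Bergman kernel and $d\lambda$ the Lebesgue measure. A holomorphic $n$-form $\sigma=g\,dz$ has a pointwise norm and an $L^2$-norm,
\[ |\sigma|^2(z)=\frac{|g(z)|^2}{B(z,z)},\qquad \|\sigma\|^2_{L^2(U)}=\int_U|g|^2\,d\lambda, \]
both compatible with the action of $\Aut(\cD)$. The curvature of the first is the Bergman metric $\omega=\ddbar\log B(z,z)$. By transitivity, $\omega^n$ is a constant multiple of $B(z,z)\,d\lambda$. The K\"ahler metric $\omega$ has bisectional curvature $\leq0$ and holomorphic sectional curvature $\leq-c$, for some rational number $c>0$ that we fix.

\subsection{Two local estimates}\label{setting}
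From now on, unless stated otherwise, $\Gamma\subset\Aut(\cD)$ is a torsion-free discrete subgroup such that $X=\Gamma\backslash\cD$ is a quasi-projective variety. The action is free and properly discontinuous, and $\pi_1(X)=\Gamma$. The metric $\omega$ descends to $X$, and $|\cdot|$ descends to $K_X$ and its multiples. For a holomorphic map $f$ from an open subset of $\bC^p$ to $X$, write
\[ f^*\omega=i\sum g_{ab}\,dt_a\wedge d\bar t_b,\qquad J_f=\det(g_{ab}). \]

\begin{lem}\label{ricci}
If $f$ is an immersion, then $\ddbar\log J_f\geq c\,f^*\omega$.
\end{lem}

\begin{proof}
The Ricci form of $f^*\omega$ is $-\ddbar\log J_f$. Its value on a unit vector $v$ is the sum of the bisectional curvatures $R(v,\bar v,e_a,\bar e_a)$ over an orthonormal basis with $e_1=v$. Bisectional curvature decreases in submanifolds, so the first term is $\leq-c$ and the others are $\leq0$.
\end{proof}

\begin{lem}\label{cauchy}
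If $f$ is defined on $(\Delta^*)^r\times\Delta^{p-r}$, then the functions $|t_a|^2g_{aa}$ for $a\leq r$, $g_{aa}$ for $a>r$, and $|t_1\cdots t_r|^2J_f$ are bounded near the origin.
\end{lem}

\begin{proof}
A holomorphic map from a disc of radius $s$ to $X$ lifts to $\cD$, and after composition with an automorphism the lift sends the centre to $0$. As $\cD$ is bounded, Cauchy's inequality bounds the $\omega$-length of the derivative at the centre by $C/s$, where $C$ depends only on $\cD$. Apply this to the disc centred at $t$ in the $a$-th coordinate direction, with $s=|t_a|$ if $a\leq r$ and $s=1/2$ otherwise. The last bound follows from Hadamard's inequality $J_f\leq\prod_a g_{aa}$.
\end{proof}

\section{Bounded automorphic forms}\label{forms}

\begin{defn}
We denote by $R_k$ the space of holomorphic sections $F$ of $kK_X$ for which $|F|$ is bounded on $X$.
\end{defn}

The space $R_k$ is finite-dimensional and its elements are algebraic. Indeed, in a chart of any log-compactification $(\oX,D)$ of $X$, write $F=g\cdot(dt/t_1\cdots t_r)^{\otimes k}$. Up to a constant, $|g|^2=|F|^2\,(|t_1\cdots t_r|^2J_{\mathrm{id}})^k$, which is locally bounded by lemma \ref{cauchy}. Hence $R_k\subset \mathrm{H}^0(\oX,k(K_{\oX}+D))$.

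\subsection{Poincar\'e series}
The construction in this subsection is classical, cf. \cite[\S5]{BB}. For $w\in\cD$, the form $\sigma_w=B(w,w)^{-1/2}B(\cdot,w)\,dz$ has $L^2$-norm $1$. By the reproducing property,
\[ b(z,w):=|\sigma_w|(z)=|\langle\sigma_w,\sigma_z\rangle_{L^2(\cD)}|. \]
Thus $b$ is symmetric, invariant under $\Aut(\cD)$, and at most $1$. It equals $1$ only when $z=w$, since the evaluations at two distinct points are not proportional on affine functions.

\begin{lem}\label{poincare}
For $w\in\cD$ and $k\geq2$, the series $P_{w,k}=\sum_{\gamma\in\Gamma}\gamma^*\sigma_w^{\otimes k}$ defines an element of $R_k$. When $k\to\infty$, $|P_{w,k}|(z)$ tends to $1$ if $z\in\Gamma w$ and to $0$ otherwise.
\end{lem}

\begin{proof}
Choose a euclidean ball $U\subset\cD$ centred at $w$ whose $\Gamma$-translates are pairwise disjoint. By the mean value inequality there is a constant $C_w$ such that $|\sigma|^2(w)\leq C_w\|\sigma\|^2_{L^2(U)}$ for all holomorphic $n$-forms $\sigma$. Take $\sigma=\gamma^*\sigma_z$ and sum over $\gamma$. For every $z\in\cD$ we get
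\begin{equation}\label{sum}
\sum_{\gamma}b(\gamma w,z)^2\leq C_w\sum_\gamma\|\sigma_z\|^2_{L^2(\gamma U)}\leq C_w.
\end{equation}
The term of index $\gamma$ in $P_{w,k}$ has norm $b(\gamma z,w)^k=b(\gamma^{-1}w,z)^k$ at $z$. As $b\leq1$, the series converges absolutely and all its partial sums have norm at most $C_w$ everywhere. Its sum is therefore $\Gamma$-invariant and bounded, and it is holomorphic by Montel's theorem.

By (\ref{sum}) and dominated convergence, the total contribution at $z$ of the terms with $\gamma z\neq w$ tends to $0$ as $k\to\infty$. If $z\in\Gamma w$ there is exactly one other term, and its norm is $1$.
\end{proof}

\subsection{A compactification}

\begin{prop}\label{compactification}
There exist integers $k,d\geq1$, a log-compactification $(\oX,D)$ of $X$ and a morphism $\Phi:\oX\to\bP^l$ with the following properties, where $A:=\Phi^*\cO(1)$.
\begin{enumerate}
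\item On $X$, the map $\Phi$ is injective and is given by forms $F_0,\dots,F_l\in R_k$ without common zero.
\item The global sections of $dA-D$ have no common zero in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be the complement of the diagonal in $X\times X$. Let $W_k\subset W$ be the Zariski-open set of pairs $(x,y)$ for which the evaluation of $R_k$ at $x$ and $y$ has rank $2$. This means that some form vanishes at $x$ but not at $y$, and some form vanishes at $y$ but not at $x$. Taking powers gives $W_k\subset W_{km}$ for all $m\geq1$. Lemma \ref{poincare}, applied to lifts of $x$ and of $y$, shows that each $(x,y)\in W$ lies in $W_k$ for large $k$. So the open sets $W_{m!}$ increase and cover $W$, and by noetherianity $W_k=W$ for some $k$. A basis of $R_k$ then has no common zero and defines an injective morphism $\Phi:X\to\bP^l$. By Hironaka's theorem, $\Phi$ extends to some log-compactification $(\oX,D)$. This proves (1).

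Let $\oX\xrightarrow{\mu}T\xrightarrow{\nu}\bP^l$ be the Stein factorization of $\Phi$. The fibre of $\mu$ through a point $x\in X$ is connected and meets the open set $X$ only at $x$, so it equals $\{x\}$. Hence the closed set $\mu(D)$ does not meet $\mu(X)$. Since $\nu$ is finite, $\nu^*\cO(1)$ is ample, and $\mathcal I_{\mu(D)}\otimes\nu^*\cO(d)$ is globally generated for large $d$. Its sections pull back to sections of $dA$ which vanish on $D$ and have no common zero in $X$.
\end{proof}

We fix these data. Let $\theta\geq0$ be the curvature of the Fubini-Study metric on $A$, and put $\rho=\sum_j|F_j|^2$. This is a smooth positive function on $X$, and by construction
\begin{equation}\label{rho}
\sup_X\rho<\infty,\qquad \ddbar\log\rho=\theta-k\omega.
\end{equation}

\section{Ramification at infinity}\label{ramification}

\begin{prop}\label{ramified}
For every $N\geq1$ there is a finite set $S_N\subset\Gamma-\{1\}$ with the following property. Let $\Gamma'\subset\Gamma$ be a subgroup containing no conjugate of an element of $S_N$. Let $(Y,E)$ be a log pair and $f:Y\to\oX$ a morphism with $f^{-1}(D)=E$, whose restriction to $Y-E$ factors through $\Gamma'\backslash\cD$. Then $f^*D\geq NE$.
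\end{prop}

\begin{proof}
Cover $D$ by finitely many charts $U$. If $D\cap U=\{z_1\cdots z_r=0\}$, a loop in $U-D$ with winding numbers $a=(a_1,\dots,a_r)$ determines a conjugacy class in $\Gamma$. Choose a representative $\gamma_{U,a}$.

We claim that $\gamma_{U,a}\neq1$ when $a\in\bN^r-\{0\}$. The disc
\[ \varphi:\Delta\to U,\qquad \varphi(t)=\tfrac12(t^{a_1},\dots,t^{a_r},0,\dots,0) \]
satisfies $\varphi(\Delta^*)\subset X$ and $\varphi(0)\in D$. If $\gamma_{U,a}=1$, then $\varphi_{|\Delta^*}$ lifts to $\psi:\Delta^*\to\cD$. Being bounded, $\psi$ extends holomorphically to $\Delta$. The value $\psi(0)$ is the mean of $\psi$ over a circle, so it lies in the convex set $\cD$. By continuity $\varphi(0)\in X$, a contradiction.

Let $S_N$ consist of the $\gamma_{U,a}$ with $a\in\bN^r$ and $0<\sum a_i<N$. Take a small disc in $Y$, transverse at a general point to a component of $E$, which $f$ maps into one of the charts $U$. Let $a_i$ be the vanishing order of $z_i\circ f$ at its centre. The multiplicity of the component in $f^*D$ is $\sum a_i>0$. A circle around the centre maps to a loop with winding numbers $a$, and this loop lifts to a closed loop in $\Gamma'\backslash\cD$. So $\Gamma'$ contains a conjugate of $\gamma_{U,a}$, which forces $\sum a_i\geq N$.
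\end{proof}

\section{Proof of the main theorem}\label{proof}

We prove the following more precise statement. Finite covers of $X$ carry the algebraic structure induced from $X$, which in the arithmetic case is that of Baily-Borel.

\begin{theorem}\label{precise}
Let $X=\Gamma\backslash\cD$ be as in section \ref{setting}. There is a finite set $S\subset\Gamma-\{1\}$ such that, for every subgroup $\Gamma'\subset\Gamma$ of finite index containing no conjugate of an element of $S$, all subvarieties of $\Gamma'\backslash\cD$ are of general type.
\end{theorem}

Theorem \ref{main} follows. Indeed, an arithmetic lattice has a subgroup of finite index $\Gamma(1)$ contained in some $\mathrm{GL}_s(\bZ)$. Let $\Gamma(m)\subset\Gamma(1)$ be the kernel of reduction modulo $m$. The group $\Gamma(3)$ is torsion-free by Minkowski's lemma, and $\Gamma(3)\backslash\cD$ is quasi-projective by \cite{BB}. The subgroups $\Gamma(3m)$ are normal of finite index in $\Gamma(3)$, and for large $m$ they miss any given finite subset of $\Gamma(3)-\{1\}$.\\

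We first bound the log-canonical bundle of a subvariety from below.

\begin{prop}\label{lower}
Let $(Y,E)$ be a log pair and $f:Y\to\oX$ a morphism, generically finite onto its image, with $f^{-1}(D)=E$. Then $K_Y+E-\frac ck f^*A$ is pseudoeffective.
\end{prop}

\begin{proof}
On the dense Zariski-open subset of $Y-E$ where $f$ is an immersion, $f^*\omega$ induces a metric on $K_Y$, with $|dt|^2=J_f^{-1}$. Multiply it by $(\rho\circ f)^{-c/k}$. In a chart, the weight of the resulting metric in the frame $dt/t_1\cdots t_r$ of $K_Y+E$ is
\[ u=\log\big(|t_1\cdots t_r|^2J_f\big)+\frac ck\log(\rho\circ f). \]
By lemma \ref{cauchy} and (\ref{rho}), $u$ is bounded above near every point of $Y$. By lemma \ref{ricci} and (\ref{rho}),
\[ \ddbar u\geq c\,f^*\omega+\frac ck f^*(\theta-k\omega)=\frac ck f^*\theta. \]
We conclude by lemma \ref{psef}.
\end{proof}

\begin{proof}[Proof of theorem \ref{precise}]
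Choose an integer $N>dk/c$ and put $S=S_N$. Let $Z\subset\Gamma'\backslash\cD$ be a subvariety, which we may assume closed and of positive dimension. Resolve the singularities of $Z$, and choose a log-compactification $(Y,E)$ of the resolution on which the map to $X$ extends to a morphism $f:Y\to\oX$. Since $Y-E\to X$ is proper, $f^{-1}(D)=E$. Since $\Phi$ is injective on $X$, the map $\Phi\circ f$ is generically finite onto its image, so $f^*A$ is big.

By proposition \ref{compactification}(2), $f^*(dA-D)$ has a non-zero section. By proposition \ref{ramified}, $f^*D\geq NE$. Hence
\begin{equation}\label{boundary}
\frac dN f^*A-E\quad\text{is pseudoeffective.}
\end{equation}
In the decomposition
\[ K_Y=\Big(K_Y+E-\frac ck f^*A\Big)+\Big(\frac dN f^*A-E\Big)+\Big(\frac ck-\frac dN\Big)f^*A, \]
the first two terms are pseudoeffective, by proposition \ref{lower} and (\ref{boundary}), and the third is big. So $K_Y$ is big, and $Z$ is of general type.
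\end{proof}

\section{The case of the cotangent bundle}\label{cotangent}

The same bundle $A$ also yields the refinement proved in \cite[theorem 7.1]{Bru16}. Only proposition \ref{lower} has to be replaced. For this we use a metric form of the iteration of the Higgs field carried out in \cite{Bru16}, which goes back to Viehweg and Zuo \cite{VZ}.

\begin{theorem}
Take $N>2ndk$ in the proof of theorem \ref{precise}. Then $\Omega^1_Y$ is big. That is, the dual $H$ of the tautological line bundle on the variety $P$ of tangent lines of $Y$ is big.
\end{theorem}

\begin{proof}
Let $\mathfrak g_\bC=\mathfrak p^+\oplus\mathfrak k_\bC\oplus\mathfrak p^-$ be the complexified Lie algebra of $\Aut(\cD)$, graded in degrees $1,0,-1$, with $\mathfrak p^+=T_0\cD$. Give it the hermitian product defined by the Killing form and the compact real form. The representation $\Lambda^n\mathfrak g_\bC$ of the stabilizer of $0$ defines a homogeneous hermitian holomorphic bundle on $\cD$, hence a bundle $\cV$ on $X$. The line $\Lambda^n\mathfrak p^-$ defines a subbundle $K_X\subset\cV$, and the adjoint action of $\mathfrak p^+$ defines a holomorphic map $v\mapsto\vartheta_v$ from $T_X$ to $\mathrm{End}(\cV)$. The $\vartheta_v$ commute, and $\vartheta_v^{2n+1}=0$ for degree reasons. The curvature of $\cV$ is given by the standard formula (cf. \cite{Zucker})
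\begin{equation}\label{curvature}
\langle\Theta(v,\bar v)e,e\rangle=|\vartheta_ve|^2-|\vartheta_v^*e|^2.
\end{equation}
Let $\sigma$ be a local frame of $K_X$. This orthogonal holomorphic summand of $\cV$ has curvature $\omega>0$, so (\ref{curvature}) gives $\vartheta_v\sigma\neq0$ for $v\neq0$.

Pull everything back to $Y-E$ and to the total space of its tangent bundle, omitting pull-backs from the notation. Let $j$ be the largest integer for which the holomorphic section $s(v)=\vartheta_v^j\sigma$ is not identically zero on $T_{Y-E}$. Then $1\leq j\leq2n$. Differentiating the identity $\vartheta_v^{j+1}\sigma=0$ along a fibre gives $\vartheta_{v'}s(v)=0$ for all $v,v'$ tangent to $Y$ at the same point. By (\ref{curvature}), the curvature of $\cV$ is seminegative on $s$, so $\log|s|^2$ is plurisubharmonic. The function $G=|s|^2/|\sigma|^2$ does not depend on $\sigma$, is homogeneous of degree $2j$, and satisfies $\ddbar\log G\geq\omega$. By the homogeneity of $\cD$ we also have $G(v)\leq C|df(v)|_\omega^{2j}$.

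For a local frame $v$ of $-H$ over a chart of $(Y,E)$, put
\[ u=\log\big(|t_1\cdots t_r|^{2j}G(v)\big)+\frac1k\log\rho. \]
These are the weights of a singular metric on $j(H+E)$ over the part of $P$ above $Y-E$. By lemma \ref{cauchy} and (\ref{rho}), they are bounded above near every point of $P$ and satisfy $\ddbar u\geq\theta/k$. By lemma \ref{psef}, $H+E-\frac1{jk}A$ is pseudoeffective. Adding (\ref{boundary}), we find that $H-\epsilon A$ is pseudoeffective, where $\epsilon=\frac1{jk}-\frac dN>0$.

Finally, $H$ is relatively ample over $Y$ and $A$ is big on $Y$, so $H+mA$ is big for large $m$ by Kodaira's lemma. Therefore $(m+\epsilon)H=m(H-\epsilon A)+\epsilon(H+mA)$ is big.
\end{proof}

\end{document}
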